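\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{Short proofs for decompositions of planar graphs with degree restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $(d,h)$-decomposition splits the edges of a graph into a $d$-degenerate graph and a graph of maximum degree at most $h$.
Cho, Choi, Kim, Park, Shan and Zhu proved that planar graphs have $(4,1)$-, $(3,2)$- and $(2,6)$-decompositions.
We give short proofs of all three results, using only Hall's theorem and the edge bounds for planar and planar bipartite graphs.
\end{abstract}

\section{Introduction}

All graphs are finite and simple.
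A graph is {\it $d$-degenerate} if each of its nonempty subgraphs has minimum degree at most $d$.
A {\it $(d,h)$-decomposition} of a graph $G$ consists of a subgraph $H$ with $\Delta(H)\le h$ and a $d$-degenerate remainder $G-E(H)$.
If there is one, then $G$ is {\it $(d,h)$-decomposable}.

Such decompositions give bounds on the game chromatic number~\cite{GZ} and on defective colourings~\cite{CCKPSZ}.
They are also close to decompositions into forests.
Gon\c{c}alves~\cite{Gon} showed that a planar graph can be split into three forests, one of them of maximum degree at most $4$.

Let $h_d$ be the least $h$ for which all planar graphs are $(d,h)$-decomposable.
We have $h_d=0$ for $d\ge5$, while the graphs $K_{2,n}$ show that $h_1$ is infinite.
Cho, Choi, Kim, Park, Shan and Zhu~\cite{CCKPSZ} obtained the following results for the remaining values of $d$.

\begin{theorem}\label{thm:41}
If $G$ is planar, then $G$ has a $(4,1)$-decomposition.
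\end{theorem}

\begin{theorem}\label{thm:32}
If $G$ is planar, then $G$ has a $(3,2)$-decomposition.
\end{theorem}

The icosahedron is $5$-regular, and it keeps minimum degree at least $4$ when a matching is removed.
So both theorems are sharp: $h_4=1$ and $h_3=2$.

\begin{theorem}\label{thm:26}
If $G$ is planar, then $G$ has a $(2,6)$-decomposition.
\end{theorem}

\begin{proposition}\label{prop:23}
Some planar graph has no $(2,3)$-decomposition.
\end{proposition}

Thus $4\le h_2\le 6$. The purpose of this paper is to give simpler proofs of these four statements.

In~\cite{CCKPSZ}, Theorem~\ref{thm:41} is proved by discharging with five reducible configurations.
Theorems~\ref{thm:32} and~\ref{thm:26} are proved by inductions on near triangulations in the style of Thomassen~\cite{Tho}.
The induction for Theorem~\ref{thm:26}, the hardest of the three, maintains five conditions through six cases.
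Xu and Zhu~\cite{XZ} use another induction on near triangulations to strengthen Theorem~\ref{thm:32}, making each component of $H$ a path with at most two edges.
Laso\'n, Bosek, Gutowski and Przyby{\l}o~\cite{LBGP} proved, by a considerably longer argument, that every union of $k$ forests is $(k,k-1)$-decomposable.
The case $k=3$ contains Theorem~\ref{thm:32}.
The case $k=2$, combined with the theorem of Gon\c{c}alves, even gives $h_2\le5$.
That bound rests on the proofs in both~\cite{Gon} and~\cite{LBGP}, and we do not reprove it.
None of these results is used below.

Section~\ref{sec:26} proves Theorem~\ref{thm:26} by writing $6=4+2$.
Hall's theorem lets us remove a graph of maximum degree at most $4$ so that the rest can be oriented with out-degrees at most $2$.
A short induction then removes a graph of maximum degree at most $2$ so that the rest is $2$-degenerate.
Section~\ref{sec:32} refines this induction to prove Theorem~\ref{thm:32}, and Section~\ref{sec:41} deduces Theorem~\ref{thm:41}.

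The closest earlier argument is that of~\cite{LBGP}.
The two reductions in our inductions are essentially their reductions of Types~1 and~2, and they too track the remaining degree allowance with a submodular potential.
They keep this potential strictly positive, and they need a second invariant and a third reduction.
In Section~\ref{sec:32} we allow the potential to vanish.
A single count then shows that the two reductions can fail only in the presence of a $6$-regular graph or a bipartite graph of minimum degree at least $4$, and planarity excludes both.

We close the introduction with notation and tools.
For an orientation $D$, we write $\deg_D^+(v)$ and $\deg_D^-(v)$ for the out-degree and in-degree of $v$, and $\Delta^+(D)$ for the maximum out-degree.
For $X\subseteq V(G)$, let $e_G(X)$ be the number of edges of $G[X]$.
For a function $f$ on $V(G)$, let $f(X)=\sum_{v\in X}f(v)$.
We use three standard facts.
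\begin{itemize}
\item[(F1)] If $\deg_G(v)\le d$ and $G-v$ is $d$-degenerate, then $G$ is $d$-degenerate.
Also, a graph is $d$-degenerate exactly when its vertices can be ordered so that each has at most $d$ earlier neighbours.
\item[(F2)] A planar graph on $n\ge1$ vertices has fewer than $3n$ edges, and fewer than $2n$ edges if it is bipartite.
\item[(F3)] Let $(N_s)_{s\in S}$ be a finite family of finite sets such that $|X|\le 3\,|\bigcup_{s\in X}N_s|$ for all $X\subseteq S$.
Then we can choose an element from each $N_s$ so that no element is chosen more than three times.
(This is Hall's theorem~\cite{Hall}, applied after tripling each element.)
\end{itemize}

\section{Proof of $(2,6)$-decomposability}\label{sec:26}

The statement of our first lemma is known: it follows from~\cite{Gon}, and Dvo\v{r}\'ak and Mohar~\cite{DM} used it to bound spectral radii.
We prove it directly.
The first paragraph of the proof is the classical orientation argument (see Hakimi~\cite{Hak}).
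The second assigns vertices to neighbours by means of the bipartite edge bound, a device familiar from edge colouring (see, for example,~\cite{BKW}).

\begin{lemma}\label{lem:four}
Every planar graph $G$ has a subgraph $H$ with $\Delta(H)\le4$ such that $G-E(H)$ has an orientation with maximum out-degree at most $2$.
\end{lemma}

\begin{proof}
By (F2), any $m$ edges of $G$ together have at least $m/3$ ends.
So by (F3) we can choose an end of each edge with no vertex chosen more than three times.
Directing each edge away from its chosen end gives an orientation $D$ with $\Delta^+(D)\le3$.

Let $S$ be the set of vertices of out-degree exactly $3$.
Take $X\subseteq S$, and let $N$ be the set of all out-neighbours of vertices of $X$.
The arcs whose tails lie in $X\setminus N$ form a planar bipartite graph with parts $X\setminus N$ and $N$.
By (F2),
\[
3|X\setminus N|\le 2|X\setminus N|+2|N|,
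\]
and hence $|X|\le|X\setminus N|+|N|\le3|N|$.
By (F3), each $v\in S$ can choose an out-neighbour $\varphi(v)$ so that no vertex is chosen more than three times.
Let $H$ consist of the edges $v\varphi(v)$ for $v\in S$.
Then $\Delta(H)\le1+3$, and deleting these arcs from $D$ leaves every out-degree at most $2$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $D$ be an orientation of a graph $G$ with $\Delta^+(D)\le2$.
Then $G$ has a subgraph $H$ such that $G-E(H)$ is $2$-degenerate and $\deg_H(u)\le\deg_D^+(u)$ for every vertex $u$.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|+|E(G)|$, the case $V(G)=\emptyset$ being trivial.
The in-degrees and the out-degrees have the same sum, so some vertex $v$ has $\deg_D^-(v)\le2$.
If $\deg_D^-(v)=0$, then $\deg_G(v)\le2$, and by (F1) the subgraph obtained for $D-v$ also works for $D$.

Otherwise, take an arc $(w,v)$, let $G'=G-wv$, and let $H'$ be the subgraph obtained for $D-(w,v)$.
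Note that $\deg_{H'}(w)<\deg_D^+(w)$.
If also $\deg_{H'}(v)<\deg_D^+(v)$, then $H=H'+wv$ works, since $G-E(H)=G'-E(H')$.
If instead $\deg_{H'}(v)=\deg_D^+(v)$, then $v$ has degree $\deg_D^-(v)\le2$ in $G-E(H')$.
Deleting $v$ from this graph leaves a subgraph of $G'-E(H')$, so $H=H'$ works by (F1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:26}]
Let $H_1$ be the subgraph of $G$ given by Lemma~\ref{lem:four}.
Lemma~\ref{lem:two}, applied to $G-E(H_1)$, gives a subgraph $H_2$ with $\Delta(H_2)\le2$ such that $G-E(H_1\cup H_2)$ is $2$-degenerate.
Finally, $\Delta(H_1\cup H_2)\le4+2=6$.
\end{proof}

For the lower bound we take the graph used in~\cite{CCKPSZ}, but only count edges, as Knauer and Ueckerdt~\cite{KU} do for decompositions into forests.

\begin{proof}[Proof of Proposition~\ref{prop:23}]
Start with a plane triangulation $G_0$ on $n\ge11$ vertices.
Form $G$ by placing a new vertex in each face and joining it to the three corners of that face.
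Then $G$ has $3n-4$ vertices and $9n-18$ edges.
Suppose that $G-E(H)$ is $2$-degenerate.
A $2$-degenerate graph on $m\ge2$ vertices has at most $2m-3$ edges, so
\begin{align*}
|E(H)|&\ge(9n-18)-(6n-11)=3n-7,\\
|E(H)\cap E(G_0)|&\ge(3n-6)-(2n-3)=n-3.
\end{align*}
Edges of $G_0$ have two ends in $V(G_0)$, and all other edges of $G$ have one.
Therefore
\[
\sum_{v\in V(G_0)}\deg_H(v)\ge(3n-7)+(n-3)=4n-10>3n,
\]
and $\Delta(H)\ge4$.
\end{proof}

\section{Proof of $(3,2)$-decomposability}\label{sec:32}

By (F2), Theorem~\ref{thm:32} is the case $f\equiv3$ of the following statement.

\begin{theorem}\label{thm:f}
Let $G$ be a planar graph, and let $f\colon V(G)\to\{1,2,3\}$ satisfy
\begin{equation}\label{eq:sparse}
e_G(X)\le f(X)\qquad\text{for all }X\subseteq V(G).
\end{equation}
Then $G$ has a subgraph $H$ such that $G-E(H)$ is $3$-degenerate and $\deg_H(u)\le f(u)-1$ for every vertex $u$.
\end{theorem}

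\begin{proof}
Let $(G,f)$ be a counterexample with $|V(G)|+|E(G)|$ minimum, and write $V=V(G)$.
Then $V\ne\emptyset$, and by (F1) every vertex has degree at least $4$.

Call a set $X\subseteq V$ {\it tight} if $e_G(X)=f(X)$.
The union of two tight sets $X$ and $X'$ is tight, because
\begin{align*}
e_G(X\cup X')&\ge e_G(X)+e_G(X')-e_G(X\cap X')\\
&\ge f(X)+f(X')-f(X\cap X')=f(X\cup X').
\end{align*}
Let $T$ be maximal among the tight proper subsets of $V$; the empty set is one such subset.
Partition the nonempty set $Y=V\setminus T$ into
\begin{align*}
A&=\{v\in Y: f(v)=1\},\\
B&=\{v\in Y: f(v)\ge2 \text{ and } \deg_G(v)\le f(v)+2\},\\
C&=\{v\in Y: f(v)\ge2 \text{ and } \deg_G(v)\ge f(v)+3\}.
\end{align*}

\begin{claim}\label{claim:edge}
There is no edge $vw$ with $v\in B$ and $w\in B\cup C$.
\end{claim}

\begin{proof}
Suppose that $vw$ is such an edge.
Let $G'=G-vw$, and obtain $f'$ from $f$ by lowering the value at $w$ by one.
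The values of $f'$ still lie in $\{1,2,3\}$.
A set $X$ with $e_{G'}(X)>f'(X)$ must contain $w$, avoid $v$, and be tight for $(G,f)$.
Then $T\cup X$ is also tight, contains $w$ and avoids $v$, contrary to the maximality of $T$.
So $(G',f')$ satisfies~\eqref{eq:sparse}.
By minimality, the theorem gives a subgraph $H'$ for $(G',f')$.

Note that $\deg_{H'}(w)\le f(w)-2$.
If also $\deg_{H'}(v)\le f(v)-2$, then $H=H'+vw$ works for $(G,f)$.
Otherwise $\deg_{H'}(v)=f(v)-1$, and as $v\in B$, the degree of $v$ in $G-E(H')$ is at most $3$.
Deleting $v$ from this graph leaves a subgraph of $G'-E(H')$, so $H=H'$ works by (F1).
Both outcomes contradict the choice of $(G,f)$.
\end{proof}

Let $F$ be the set of edges with at least one end in $Y$.
Since $T$ is tight,
\[
|F|=e_G(V)-e_G(T)\le f(V)-f(T)=f(Y).
\]
Let each edge of $F$ pay $\frac14$ to each of its ends in $A$, $\frac34$ to each of its ends in $B$, and $\frac12$ to each of its ends in $C$.
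By Claim~\ref{claim:edge}, an edge pays at most $1$ in total, and it pays exactly $1$ only if it joins $A$ to $B$ or has both ends in $C$.
On the other hand, every $v\in Y$ receives at least $f(v)$:
\begin{itemize}
\item a vertex of $A$ receives at least $4\cdot\frac14=1$;
\item a vertex of $B$ receives at least $4\cdot\frac34=3$;
\item a vertex $v\in C$ receives at least $\frac12(f(v)+3)\ge f(v)$, and it receives exactly $f(v)$ only if $\deg_G(v)=6$.
\end{itemize}
As $|F|\le f(Y)$, every edge of $F$ pays exactly $1$ and every $v\in Y$ receives exactly $f(v)$.
Hence $G[C]$ is $6$-regular, and $G[A\cup B]$ is a bipartite graph in which every vertex has degree at least $4$.
At least one of these two planar graphs is nonempty, which contradicts (F2).
\end{proof}

\section{Proof of $(4,1)$-decomposability}\label{sec:41}

A $(d,h)$-decomposition with $h\ge1$ can always be turned into a $(d+1,h-1)$-decomposition \cite[Lemma~3]{LBGP}.
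The case we need has a quick direct proof.

\begin{proof}[Proof of Theorem~\ref{thm:41}]
By Theorem~\ref{thm:32}, there are a subgraph $H$ with $\Delta(H)\le2$ and an ordering of $V(G)$ in which each vertex has at most three earlier neighbours in $G-E(H)$.
Call a vertex a {\it peak} if it has two earlier neighbours in $H$.
No two peaks are adjacent in $H$.
Orient each component of $H$ as a directed path or a directed cycle, and let $M$ consist of the edge leaving each peak.
These edges have distinct tails and distinct heads, and no head is a peak.
So $M$ is a matching.
Each vertex has at most one earlier neighbour in $H-M$, and hence at most four in $G-M$.
Thus $G-M$ is $4$-degenerate.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKW}
O.~V. Borodin, A.~V. Kostochka and D.~R. Woodall,
List edge and list total colourings of multigraphs,
{\it J. Combin. Theory Ser. B} 71 (1997), 184--204.

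\bibitem{CCKPSZ}
E.-K. Cho, I.~Choi, R.~Kim, B.~Park, T.~Shan and X.~Zhu,
Decomposing planar graphs into graphs with degree restrictions,
{\it J. Graph Theory} 101 (2022), 165--181; arXiv:2007.01517.

\bibitem{DM}
Z.~Dvo\v{r}\'ak and B.~Mohar,
Spectral radius of finite and infinite planar graphs and of graphs of bounded genus,
{\it J. Combin. Theory Ser. B} 100 (2010), 729--739.

\bibitem{Gon}
D.~Gon\c{c}alves,
Covering planar graphs with forests, one having bounded maximum degree,
{\it J. Combin. Theory Ser. B} 99 (2009), 314--322.

\bibitem{GZ}
D.~J. Guan and X.~Zhu,
Game chromatic number of outerplanar graphs,
{\it J. Graph Theory} 30 (1999), 67--70.

\bibitem{Hak}
S.~L. Hakimi,
On the degrees of the vertices of a directed graph,
{\it J. Franklin Inst.} 279 (1965), 290--308.

\bibitem{Hall}
P.~Hall,
On representatives of subsets,
{\it J. London Math. Soc.} 10 (1935), 26--30.

\bibitem{KU}
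K.~Knauer and T.~Ueckerdt,
Decomposing $4$-connected planar triangulations into two trees and one path,
arXiv:1710.02411.

\bibitem{LBGP}
M.~Laso\'n, B.~Bosek, G.~Gutowski and J.~Przyby{\l}o,
Arboricity nearly bounds degeneracy,
arXiv:2608.15701.

\bibitem{Tho}
C.~Thomassen,
Every planar graph is $5$-choosable,
{\it J. Combin. Theory Ser. B} 62 (1994), 180--181.

\bibitem{XZ}
X.~Xu and X.~Zhu,
Decomposing a planar graph into vertex-disjoint paths of length at most two and a $3$-degenerate graph,
arXiv:2612.43792.

\end{thebibliography}

\end{document}
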